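\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Pe}{P_{\mathrm{error}}}

\begin{document}
\title{A Short Proof of the Error Asymptotics of\\ Optimal Overlap Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of finding the overlap of two reads of length
$\beta\log n$, taken at random positions of a sequence of length $n$. Luria and
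Weinberger showed that the least Bayesian error probability is asymptotic to
$2(\beta\wedge 1/h)(\log n)/n$. For noiseless reads of a mixing source, $h$ is
the entropy rate. For noisy reads of a memoryless source, $h$ is the mutual
information between two readings of one symbol. We give a short proof of both
results, which uses only the asymptotic equipartition property and the
inequalities of Markov and Chebyshev. The proof dispenses with two of the three
assumptions of the noiseless upper bound. A separate argument shows that the
noiseless lower bound holds for every stationary ergodic source.
\end{abstract}

\section{Introduction}

Suppose that two short clips were cut from a long audio recording, and that
their time stamps were lost. The end of one clip resembles the beginning of the
other. How long must the resemblance last before we should splice them? A brief
resemblance is better explained by chance, because two random clips rarely meet.
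The same decision is made whenever two \emph{reads} are merged in DNA shotgun
sequencing. Luria and Weinberger \cite{LW} found the exact asymptotics of its
optimal error probability. In this paper, we give a much shorter proof of their
result.

\subsection{Motivation and Background: Overlaps of Shotgun Reads}

Lander and Waterman \cite{Lander} computed how many random reads are needed to
cover a genome. Motahari, Bresler and Tse \cite{MBT} determined when the genome
can be assembled from reads of length $\ell=\beta\log n$, and found a threshold
governed by the second-order R\'enyi entropy. The work \cite{LW} isolated a single
pair of reads, and proved that the optimal probability of misjudging their
overlap satisfies
\begin{equation}\label{eq:main}
\Pe^*\sim 2\left(\beta\wedge\frac1h\right)\frac{\log n}{n}.
\end{equation}
For noiseless reads, $h$ is the Shannon entropy rate of the source, which is
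subject to mixing and regularity assumptions \cite[Ths.~6 and 9]{LW}. For a
memoryless source and memoryless noise, $h=I(Y;\tilde Y)$, where $Y$ and
$\tilde Y$ are independent readings of one source symbol
\cite[Ths.~12 and 13]{LW}. The explanation given there is that each overlap
has prior probability $1/n$, and that precisely the overlaps shorter than about
$(\log n)/h$ are lost.

The proof in \cite{LW}, the only one we know of, rests on ten auxiliary lemmas.
Its upper bounds treat false alarms, missed overlaps and wrong overlap lengths
separately. They require truncated R\'enyi sums, a thinning of interleaved
matching events, a bound of Bahadur--Rao type, and Chernoff bounds for dependent
sums. Its lower bounds use a genie-aided detector and, for sources with memory,
Egorov's theorem.

\subsection{Our Results}

We prove all four theorems, with the same or weaker assumptions. Three
observations shorten the proof.

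First, we test every alignment on a window of one fixed length. The probability
that an alignment passes then depends only on its \emph{shift} from the true
position, whether or not the reads really overlap. False alarms and wrong overlap
lengths thus become terms of a single sum over nonzero shifts.

Second, we set the likelihood-ratio threshold at $n\ell$ rather than at $n$. This
costs nothing to first order, and makes first-moment bounds sufficient. In the
noisy setting, the likelihood ratio has mean exactly $1$ at every nonzero shift,
even if the two windows share source symbols. In the noiseless setting, a match
at a small shift forces a periodic word, which is exponentially unlikely.

Third, the error probability of any detector is a sum of nonnegative terms, one
for each overlap. The lower bound follows term by term, without a genie.

We retain from \cite{LW} the ideas of giving up short overlaps and of comparing
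distant reads with independent ones, but use none of its lemmas. Thresholding the
information density goes back to Shannon \cite{Shannon}, and its use in converses
is familiar from Verd\'u and Han \cite{VH}. Fixed-length windows are the seeds of
practical aligners \cite{BLAST}. The exponential decay of word probabilities
under mixing, and the separation of short returns from long ones, are standard in
the study of return times \cite{GS,Abadi,AV}; self-overlapping repeats are also
bounded in \cite{MBT}. The mean-one identity is a cycle-free relative of the cycle
decompositions used in testing for correlated graphs and databases
\cite{WXY,KN}. The argument that removes mixing from the lower bound is in the
spirit of the recurrence theorems of \cite{WZ,OW}.

\subsection{Paper Outline}

Sec.~\ref{sec:form} sets up the model. Sec.~\ref{sec:general} gives one criterion
for the upper bound and one for the lower bound. Secs.~\ref{sec:noiseless} and
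\ref{sec:noisy} state the theorems, and Sec.~\ref{sec:conc} concludes.
Appendices~\ref{app:noiseless} and \ref{app:noisy} verify the criteria, which
completes the proof of \eqref{eq:main}. Appendix~\ref{app:nomix} contains the
extension of the lower bound, and nothing else depends on it.

\section{Problem Formulation}\label{sec:form}

\subsection{Notation Conventions}

The alphabets $\cX$ and $\cY$ are finite, and logarithms are to the base
$|\cX|\ge2$. We write $X_i^j=(X_i,\ldots,X_j)$, $[n]=\{1,\ldots,n\}$,
$a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $1/0=\infty$. For a stationary
process $\mathbf X=\{X_i\}_{i\in\mathbb Z}$ and a word $v\in\cX^N$, let
$p(v):=\P[X_1^N=v]$. The entropy rate and the R\'enyi entropy rate of order
$-\infty$ are
\[
\cH_1:=\lim_{N\to\infty}\frac{H(X_1^N)}{N},\qquad
\cH_{-\infty}:=\limsup_{N\to\infty}\frac1N\max_{v\in\cX^N:\,p(v)>0}\log\frac1{p(v)}.
\]
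We use the asymptotic equipartition property (AEP) \cite[Th.~16.8.1]{CT} in its
weak form: if $\mathbf X$ is stationary and ergodic, then
$-\frac1N\log p(X_1^N)\to\cH_1$ in probability. A family of random variables is
$o_P(\ell)$ if, for each $\delta>0$, the probability of exceeding $\delta\ell$ in
absolute value tends to $0$ as $n\to\infty$, uniformly over the family.

\subsection{Problem Setting}

The model is that of \cite{LW}. Two fragments of length $\ell\sim\beta\log n$,
with $\beta>0$ fixed, start at positions $I(1)$ and $I(2)$ that are independent of
$\mathbf X$. The position $I(1)\in[n]$ has an arbitrary law. Given $I(1)$, the
position $I(2)$ is uniform on $[n]$, except that near the ends this window is
moved just enough to include every overlapping position. We only use the
following property of the \emph{offset} $K:=I(2)-I(1)$:
\begin{quote}
Given $I(1)$, the offset is uniform on an interval $\cK$ of $n$ integers that
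contains every $k$ with $|k|<\ell$.
\end{quote}
The signed overlap is $T=\ell-K$ if $0\le K<\ell$, is $T=-(\ell+K)$ if
$-\ell<K<0$, and is $T=0$ otherwise. A detector of $T$ therefore sees the two
reads, and must output $K$ if $|K|<\ell$ and ``no overlap'' otherwise. Let
$\Pe^*$ be the least error probability of a detector, and let
\[
\overline\phi:=\limsup_{n\to\infty}\frac{n\Pe^*}{\log n},\qquad
\underline\phi:=\liminf_{n\to\infty}\frac{n\Pe^*}{\log n}.
\]

\begin{defn}[Noiseless setting]\label{def:noiseless}
The source $\mathbf X$ is stationary and ergodic, and the reads are the fragments
themselves.
\end{defn}

\begin{defn}[Noisy setting]\label{def:noisy}
The source $\mathbf X$ is i.i.d., and the reads are obtained by passing the two
fragments independently through a memoryless channel $P_{Y\mid X}$.
\end{defn}

Let $\mathbf Y$ and $\tilde{\mathbf Y}$ be two conditionally independent readings
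of the whole of $\mathbf X$; in the noiseless setting both equal $\mathbf X$. By
stationarity, the law of the reads given $I(1)$ and $K=k$ is
\[
P_k:=\text{the law of }\bigl(Y_1^\ell,\tilde Y_{k+1}^{k+\ell}\bigr).
\]
Exchanging the reads turns $P_k$ into $P_{-k}$. All the $P_k$ have the same two
marginals. We denote the product of these marginals by $Q$, and put
$\Lambda_k:=P_k/Q$. Given $I(1)$, the error probability $\Pe$ of a detector
satisfies
\begin{equation}\label{eq:err}
n\Pe=\sum_{k\in\cK}P_k[\text{the output is wrong for offset }k].
\end{equation}
Our estimates of this sum are uniform in $\cK$, and so they survive averaging
over $I(1)$.

\section{Overlap Detection in Both Settings}\label{sec:general}

\subsection{The Detection Rule}

Fix a window length $m$ and a set $\cA\subseteq\cY^m\times\cY^m$, and let
\[
g(s):=\P\bigl[(Y_1^m,\tilde Y_{s+1}^{s+m})\in\cA\bigr],\qquad s\in\mathbb Z.
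\]
If $m\le\ell$, call an offset $j$ with $|j|\le\ell-m$ a \emph{candidate}. To test
it, take the first $m$ positions that the reads would share if $K=j$. Explicitly,
with $a:=j\vee0$, the candidate \emph{passes} if symbols $a+1,\ldots,a+m$ of the
first read and symbols $a-j+1,\ldots,a-j+m$ of the second read form a pair in
$\cA$. The detector outputs $j$ if $j$ is the only candidate that passes, and
outputs ``no overlap'' in all other cases.

When $K=k$, the tested pair is $(Y_{a+1}^{a+m},\tilde Y_{a+k-j+1}^{a+k-j+m})$.
Hence, by stationarity,
\begin{equation}\label{eq:shift}
P_k[j\text{ passes}]=g(k-j).
\end{equation}

\subsection{Error Probability Analysis}

We begin with the criterion for the upper bound.

\begin{lem}\label{lem:up}
The bound $\overline\phi\le2\beta$ always holds. Let $h>0$, and suppose that for
each $\epsilon>0$ and $m:=\lceil(1+\epsilon)(\log n)/h\rceil$ there are sets $\cA$
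such that
\begin{equation}\label{eq:crit}
g(0)\to1\qquad\text{and}\qquad\sum_{0<|s|<n}g(s)\to0.
\end{equation}
Then $\overline\phi\le2(\beta\wedge1/h)$.
\end{lem}

\begin{IEEEproof}
Always answering ``no overlap'' gives $n\Pe^*\le2\ell$, which is the first claim.
We may thus assume that $\beta h>1$, and take $\epsilon<\beta h-1$, so that
$m\le\ell$ for large $n$. The above detector errs at offset $k$ only if
$\ell-m<|k|<\ell$, or $k$ is a candidate that does not pass, or some candidate
$j\ne k$ passes. There are at most $2\ell$ candidates, and they all lie in $\cK$.
So \eqref{eq:err} and \eqref{eq:shift} give
\[
n\Pe^*\le2m+2\ell\,[1-g(0)]+2\ell\sum_{0<|s|<n}g(s)=2m+o(\log n).
\]
Now let $\epsilon\downarrow0$.
\end{IEEEproof}

The matching criterion for the lower bound is as follows.

\begin{lem}\label{lem:low}
Let $h\ge0$, and suppose that:
\begin{enumerate}
\item[(a)] For large $n$, it holds pointwise that $P_j\ge Q/2$ whenever
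$|j|\ge n/4$.
\item[(b)] Under $P_k$, it holds that $\log\Lambda_k=(\ell-|k|)h+o_P(\ell)$,
uniformly over $|k|<\ell$.
\end{enumerate}
Then $\underline\phi\ge2(\beta\wedge1/h)$.
\end{lem}

\begin{IEEEproof}
Take any detector, and let $\cD_k$ be the set of pairs of reads on which it
outputs $k$. With the measure $F:=\sum_{j\in\cK,\,|j|\ge\ell}P_j$, equation
\eqref{eq:err} becomes
\begin{equation}\label{eq:identity}
n\Pe=\sum_{|k|<\ell}\bigl[1-P_k(\cD_k)+F(\cD_k)\bigr].
\end{equation}
Every term is nonnegative. Fix $\epsilon\in(0,1)$, and call the overlap at offset
$k$ \emph{short} if $|k|<\ell$ and $(\ell-|k|)h\le(1-\epsilon)\log n$. The number
of such $k$ is asymptotic to $2(\beta\wedge\frac{1-\epsilon}h)\log n$. Since
$\epsilon$ is arbitrary, it suffices to show that
\begin{equation}\label{eq:dom}
P_k(\cD)\le F(\cD)+o(1),\qquad\text{uniformly over sets }\cD
\text{ and short overlaps}.
\end{equation}
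At least $n/2-1$ offsets $j\in\cK$ have $|j|\ge n/4$, so (a) gives $F\ge(n/5)Q$
for large $n$. Therefore,
\[
P_k(\cD)\le\frac n5\,Q(\cD)+P_k\Bigl[\Lambda_k>\frac n5\Bigr]\le F(\cD)+o(1),
\]
where the last step uses (b).
\end{IEEEproof}

\section{Overlap Detection for Noiseless Reads}\label{sec:noiseless}

The memory of the source is measured as in \cite{LW}.

\begin{defn}[Mixing coefficient]
For $s\ge1$, let $d(s)$ be the supremum of
$|\P[\mathcal F\mid\mathcal E]-\P[\mathcal F]|$ over all $i\in\mathbb Z$, all
$\mathcal E\in\sigma(X_{-\infty}^i)$ with $\P[\mathcal E]>0$, and all
$\mathcal F\in\sigma(X_{i+s}^\infty)$.
\end{defn}

It is called the strong mixing coefficient in \cite{LW}, and is also known as the
$\varphi$-mixing coefficient. We state the upper bound first. The proofs of both
theorems of this section are in Appendix~\ref{app:noiseless}.

\begin{thm}\label{thm:up1}
In the noiseless setting (Def.~\ref{def:noiseless}), if
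$\sum_{s\ge1}d(s)<\infty$, then
\[
\Pe^*\le2[1+o(1)]\left(\beta\wedge\frac1{\cH_1}\right)\frac{\log n}n.
\]
\end{thm}

\paragraph*{The main ideas of the proof}
The set $\cA$ accepts two windows if they are equal and their common word has
probability at most $1/(n\ell)$. The sum in \eqref{eq:crit} is then the expected
number of recurrences of such a rare word within distance $n$. Distant recurrences
are few because the word is rare, and close ones are few because they force
periodicity.

\paragraph*{The assumptions}
Theorem~\ref{thm:up1} contains \cite[Th.~6]{LW}, which assumes in addition that
$\cH_{-\infty}<\infty$ and that $\sup_{s\ge1}\P[X_1=X_{1+s}]<1$.

We next state the lower bound, under the assumption of \cite[Th.~9]{LW}.

\begin{thm}\label{thm:low1}
In the noiseless setting (Def.~\ref{def:noiseless}), if there is $\eta>0$ such
that $d(s)\le s^{-\beta\cH_{-\infty}-\eta}$ for all $s\ge1$, then
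\begin{equation}\label{eq:low1}
\Pe^*\ge2[1-o(1)]\left(\beta\wedge\frac1{\cH_1}\right)\frac{\log n}n.
\end{equation}
\end{thm}

\paragraph*{The mixing assumption}
The assumption only serves to verify condition (a) of Lemma~\ref{lem:low}. The
exact role of $d(s)$ is left open in \cite{LW}. For the lower bound it plays no
role, as we show in Appendix~\ref{app:nomix}.

\begin{prop}\label{prop:nomix}
The bound \eqref{eq:low1} holds for every stationary ergodic source. Consequently,
$\sum_sd(s)<\infty$ alone implies \eqref{eq:main} with $h=\cH_1$ in the noiseless
setting.
\end{prop}

\section{Overlap Detection for Noisy Reads of a Memoryless Source}\label{sec:noisy}

Let $(Y,\tilde Y)$ be distributed as $(Y_1,\tilde Y_1)$. We discard the letters of
$\cY$ that have probability zero, and define
\[
\lambda(y,\tilde y):=\frac{P_{Y\tilde Y}(y,\tilde y)}{P_Y(y)P_Y(\tilde y)}.
\]
Then $\E[\log\lambda(Y,\tilde Y)]=I(Y;\tilde Y)$, and
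\begin{equation}\label{eq:one}
\E[\lambda(y,\tilde Y)]=\E[\lambda(Y,y)]=1\qquad\text{for every }y\in\cY.
\end{equation}
The next two theorems are \cite[Ths.~12 and 13]{LW}. They are proved in
Appendix~\ref{app:noisy}.

\begin{thm}\label{thm:up2}
In the noisy setting (Def.~\ref{def:noisy}),
\[
\Pe^*\le2[1+o(1)]\left(\beta\wedge\frac1{I(Y;\tilde Y)}\right)\frac{\log n}n.
\]
\end{thm}

\paragraph*{The main ideas of the proof}
The set $\cA$ accepts two windows if their likelihood ratio is at least $n\ell$.
At a small nonzero shift, the factors of this ratio are dependent. However, the
rightmost symbol is independent of all the others and appears in only one factor,
so \eqref{eq:one} removes the factors one at a time.

\begin{thm}\label{thm:low2}
In the noisy setting (Def.~\ref{def:noisy}),
\[
\Pe^*\ge2[1-o(1)]\left(\beta\wedge\frac1{I(Y;\tilde Y)}\right)\frac{\log n}n.
\]
\end{thm}

\section{Conclusion}\label{sec:conc}

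We derived the asymptotics of \cite{LW} from a union bound over shifts and from
the identity \eqref{eq:identity}, without computing the optimal detector. Two
questions remain. First, we do not know how far the summability of $d(s)$ can be
relaxed in Theorem~\ref{thm:up1}. Second, \cite{LW} conjectures an analogous
formula for noisy reads of a source with memory. Lemmas~\ref{lem:up} and
\ref{lem:low} remain valid for any stationary source and memoryless channel, but
the estimate of $g(s)$ at small shifts would then need a further argument.

\appendices

\section{Proofs for Section~\ref{sec:noiseless}}\label{app:noiseless}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:up1}]
If $\cH_1=0$, the claim is $\overline\phi\le2\beta$. Otherwise, we apply
Lemma~\ref{lem:up} with $h=\cH_1$ and
\[
\cA:=\bigl\{(v,v):v\in\cX^m,\ p(v)\le1/(n\ell)\bigr\}.
\]
Since $m\cH_1\ge(1+\epsilon)\log n$ and $\log(n\ell)\sim\log n$, the AEP gives
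$g(0)\to1$. Since $\cA$ is symmetric, $g(-s)=g(s)$, and we only need to consider
$s\ge1$.

\emph{Large shifts.} For $s\ge2m$, the definition of $d$ gives
\[
g(s)=\sum_{v:\,0<p(v)\le1/(n\ell)}p(v)\,
\P\bigl[X_{s+1}^{s+m}=v\bigm|X_1^m=v\bigr]\le\frac1{n\ell}+d(s-m+1).
\]

\emph{Small shifts.} Let $1\le s<2m$. As $\cH_1>0$, no letter has probability
$1$. We may therefore fix $L$, independent of $n$, such that
$\rho:=\max_x\P[X_1=x]+d(L)<1$. If $X_{s+1}^{s+m}=X_1^m$, then $X_1^{s+m}$ is the
periodic continuation of $X_1^s$. Given $X_1^s$, the match thus prescribes the
value of each of
\[
X_{s+L},\ X_{s+2L},\ \ldots,\ X_{s+\lfloor m/L\rfloor L}.
\]
Each of these symbols lies at least $L$ positions after $X_1^s$ and after its
predecessors in the list. Conditioned on those, it takes the prescribed value with
probability at most $\rho$. Hence $g(s)\le\rho^{\lfloor m/L\rfloor}$.

Adding the two ranges yields
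\[
\sum_{0<|s|<n}g(s)\le4m\rho^{\lfloor m/L\rfloor}+\frac2\ell+2\sum_{u>m}d(u)\to0,
\]
and \eqref{eq:crit} holds.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:low1}]
We verify the conditions of Lemma~\ref{lem:low} with $h=\cH_1$.

(a) Let $|j|\ge n/4$ and let $n$ be large. Conditioning on the earlier read
changes the probability of any value $v$ of the later read by at most
\[
d(|j|-\ell+1)\le(n/5)^{-\beta\cH_{-\infty}-\eta}.
\]
If $p(v)>0$, then $p(v)\ge n^{-\beta\cH_{-\infty}-o(1)}$ uniformly in $v$, so the
change is at most $p(v)/2$. (If $\cH_{-\infty}=\infty$, the assumption makes the
change zero.) Thus $P_j\ge Q/2$.

(b) By exchanging the reads, we may assume that $0\le k<\ell$. The pair of reads
is then equivalent to the word $X_1^{\ell+k}$, so
\begin{equation}\label{eq:aep}
\log\Lambda_k=\log p(X_1^{\ell+k})-\log p(X_1^\ell)-\log p(X_{k+1}^{k+\ell})
=(\ell-k)\cH_1+o_P(\ell).
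\end{equation}
The second equality is the AEP, applied to each of the three words. It is uniform
in $k$ because their lengths lie between $\ell$ and $2\ell$.
\end{IEEEproof}

\section{Proofs for Section~\ref{sec:noisy}}\label{app:noisy}

In this setting, the pairs $(Y_i,\tilde Y_i)$ are i.i.d. The variables
$\log\lambda(Y_i,\tilde Y_i)$ are therefore i.i.d. as well. They are almost surely
bounded, and have mean $h:=I(Y;\tilde Y)$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:up2}]
If $h=0$, the claim is $\overline\phi\le2\beta$. Otherwise, we apply
Lemma~\ref{lem:up} with
\[
\cA:=\Bigl\{(y_1^m,\tilde y_1^m):\prod_{i=1}^m\lambda(y_i,\tilde y_i)\ge n\ell\Bigr\}.
\]
Since $mh\ge(1+\epsilon)\log n$, Chebyshev's inequality gives $g(0)\to1$. For
$s\ne0$, we claim that
\[
\E\Bigl[\prod_{i=1}^m\lambda(Y_i,\tilde Y_{i+s})\Bigr]=1.
\]
The last factor contains the variable of strictly largest index in the product,
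namely $\tilde Y_{m+s}$ if $s>0$ and $Y_m$ if $s<0$. This variable is independent
of all the other variables in the product. By \eqref{eq:one}, averaging over it
deletes the last factor, and the claim follows by induction on $m$. Markov's
inequality now gives $g(s)\le1/(n\ell)$. Hence
$\sum_{0<|s|<n}g(s)\le2/\ell\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:low2}]
Reads that do not overlap are independent, so $P_j=Q$ for $|j|\ge\ell$. This gives
condition (a) of Lemma~\ref{lem:low}. For $|k|<\ell$, the value of $\log\Lambda_k$
at $(Y_1^\ell,\tilde Y_{k+1}^{k+\ell})$ is the sum of
$\log\lambda(Y_i,\tilde Y_i)$ over the $\ell-|k|$ shared positions. It has mean
$(\ell-|k|)h$ and variance $O(\ell)$, so Chebyshev's inequality gives condition
(b).
\end{IEEEproof}

\section{The Noiseless Lower Bound Without Mixing}\label{app:nomix}

The idea is that a detector which recognizes a short overlap will also, as a rule,
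match the second read to some unrelated earlier part of the sequence.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:nomix}]
We prove \eqref{eq:dom} directly, with $h=\cH_1$. Exchanging the reads replaces
$(k,\cK)$ by $(-k,-\cK)$, so we may assume that $\cK$ contains all integers in
$[0,2n/5]$. Fix a set $\cD$ and an offset $k$, of either sign, whose overlap is
short. Let $M:=\lfloor n/(5\ell)\rfloor$, and for $i\in[M]$ let
\[
U_i:=X_{2\ell i+1}^{2\ell i+\ell},\qquad V_i:=X_{2\ell i+k+1}^{2\ell i+k+\ell},
\]
\[
\cL_i:=\bigl\{v\in\cX^\ell:(U_i,v)\in\cD,\text{ and }(U_r,v)\notin\cD
\text{ for all }r\in[i-1]\bigr\}.
\]
The random sets $\cL_i$ are disjoint, so $\sum_ip(\cL_i)\le1$. We fix an index $i$
with $\E[p(\cL_i)]\le1/M$.

The pair $(U_i,V_i)$ has law $P_k$. For $r<i$, the pair $(U_r,V_i)$ has law $P_j$
with $j=2\ell(i-r)+k$. These offsets are distinct and lie in $[\ell,2n/5]$, so the
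union bound gives
\[
P_k(\cD)\le F(\cD)+\P[V_i\in\cL_i].
\]
Write $P(\cdot\mid\cdot)$ for the conditional p.m.f.\ of $V_i$, and let
$\gamma:=n^{1-\epsilon/2}$. Since $\cL_i$ is determined by $U_1^i$,
\[
\P[V_i\in\cL_i]\le\gamma\,\E[p(\cL_i)]+\P\bigl[P(V_i\mid U_1^i)>\gamma\,p(V_i)\bigr].
\]
The first term is at most $\gamma/M\to0$. For the second, we split
\[
\log\frac{P(V_i\mid U_1^i)}{p(V_i)}=\log\Lambda_k(U_i,V_i)+Z,\qquad
Z:=\log\frac{P(V_i\mid U_1^i)}{P(V_i\mid U_i)}.
\]
Equation \eqref{eq:aep} did not use mixing, and it bounds the first summand by
$(1-\epsilon)\log n+o_P(\ell)$. It remains to show that $Z\vee0=o_P(\ell)$.

The pair $(U_i,V_i)$ is a function of the block
$B:=X_{2\ell i-\ell+1}^{2\ell i+2\ell}$, which has length $3\ell$ and lies after
$U_1^{i-1}$. In a stationary process, each symbol has conditional entropy at least
$\cH_1$ given any finite set of earlier symbols. Therefore,
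\[
\E[Z]=I(V_i;U_1^{i-1}\mid U_i)\le I(B;U_1^{i-1})\le H(X_1^{3\ell})-3\ell\cH_1=o(\ell).
\]
Moreover, $\E[|\cX|^{-Z}]\le1$, which implies $\E[(-Z)\vee0]\le1/\ln|\cX|$. Thus
$\E[Z\vee0]=o(\ell)$, uniformly in $i$ and $k$, and Markov's inequality completes
the proof of \eqref{eq:dom}. The second assertion of the proposition follows by
combining the first with Theorem~\ref{thm:up1}.
\end{IEEEproof}

\end{document}
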